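\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\poly}{\Pi}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\proj}{proj}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Simultaneous near-best approximation in the ball]{Simultaneous near-best polynomial approximation of all derivatives in the ball}
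\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the weight $(1-\norm{x}^2)^\alpha$, $\alpha>-1$, on the Euclidean unit ball of any dimension, we construct an explicit linear projector onto the polynomials of degree at most $N$ with the following property.
For every $k\geq0$ at once, the $k$-fold gradient of the projection approximates the $k$-fold gradient of the function, in the weighted $\LL^2$ norm, as well as any tensor of polynomials of degree $N-k$ does, up to a factor independent of $N$.
The projector reflects the orthogonal expansion about the degree $N$ instead of truncating it.
We prove that the orthogonal projectors of a degree-independent inner product never have this property.
For Sobolev orthogonal projectors of arbitrary order we obtain simultaneous approximation bounds with explicit and asymptotically optimal constants.
\end{abstract}

\maketitle

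\section{Introduction}

\subsection{Purpose}
Let $B^d$ be the unit ball of $\Real^d$, $d\geq1$, and let $\alpha>-1$.
We write $\langle\cdot,\cdot\rangle_\alpha$ and $\norm{\cdot}_\alpha$ for the inner product and the norm of $\LL^2_\alpha:=\LL^2(B^d,(1-\norm{x}^2)^\alpha\,\mathrm{d}x)$ and of its tensor-valued versions.
The tensor of all $d^k$ weak partial derivatives of order $k$ of $u$ is $\nabla^ku$, and $\HH^m_\alpha$ consists of those $u$ with $\norm{\nabla^ku}_\alpha<\infty$ for $0\leq k\leq m$.
Let $\poly^d_N$ be the space of polynomials of total degree at most $N$, which is $\{0\}$ if $N<0$, and let $S^\alpha_N$ be the $\LL^2_\alpha$-orthogonal projector onto it, acting entrywise on tensors.
The best approximation error of a scalar or tensor field $F$ is
\begin{equation*}
E_N(F):=\norm{F-S^\alpha_NF}_\alpha.
\end{equation*}
For each integer $s\geq0$, let $S^{\alpha,s}_N\colon\HH^s_\alpha\to\poly^d_N$ be the orthogonal projector for the inner product
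\begin{equation}\label{IP}
\langle u,v\rangle_{\alpha,s}:=\langle\nabla^su,\nabla^sv\rangle_\alpha+\langle S^\alpha_{s-1}u,S^\alpha_{s-1}v\rangle_\alpha.
\end{equation}
Figueroa \cite[Cor.~4.7]{Figueroa:2023} proved that, for $u\in\HH^m_\alpha$ and $N\geq\max(m-1,1)$,
\begin{equation}\label{known}
\norm{\nabla^k(u-S^{\alpha,1}_Nu)}_\alpha\leq CN^{k-m}\norm{\nabla^mu}_\alpha,\qquad k\in\{0,1\},\quad m\geq1.
\end{equation}

Our main result (Theorem~\ref{thm:main}) provides a single linear projector $Q^\alpha_N$ from $\LL^2_\alpha$ onto $\poly^d_N$ such that
\begin{equation}\label{intro-main}
(\forall\,k\geq0)\ (\forall\,u\in\HH^k_\alpha)\quad
\norm{\nabla^k(u-Q^\alpha_Nu)}_\alpha\leq C(d,\alpha,k)\,E_{N-k}(\nabla^ku)
\end{equation}
for all $N\geq0$.
No member of $\poly^d_N$ has an error below $E_{N-k}(\nabla^ku)$.
Thus, one polynomial is a near-best approximant of $u$ in all the Sobolev seminorms that are finite at $u$, and there is no loss in the degree.
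In particular, it attains the rate in \eqref{known} for all $0\leq k\leq m$ (Corollary~\ref{cor:rates}).

The projector $Q^\alpha_N$ is not a truncation of an orthogonal expansion, and it cannot be.
We show in Theorem~\ref{thm:obstruction} that \eqref{intro-main} fails for the orthogonal projectors of every inner product that does not depend on $N$.

We also sharpen \eqref{known} within the class of orthogonal projectors.
For $0\leq k\leq s\leq m$, $u\in\HH^m_\alpha$ and $N>\max(3s,m)$, Theorem~\ref{thm:orthogonal} gives
\begin{equation}\label{intro-orthogonal}
\norm{\nabla^k(u-S^{\alpha,s}_Nu)}_\alpha\leq\bigl(N-\max(2s,m)\bigr)^{k-m}E_{N-m}(\nabla^mu).
\end{equation}
The factor on the right involves neither $d$ nor $\alpha$, and no method of approximation from $\poly^d_N$ can improve its leading constant $1$ (Proposition~\ref{pro:sharp}).
The projectors of the standard Sobolev inner products attain the same leading constant (Proposition~\ref{pro:standard}).

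\subsection{Related results}
For periodic functions, the $\LL^2$ analogue of \eqref{intro-main} is trivial, because Fourier truncation commutes with differentiation.
A counterpart in the uniform norm goes back to Czipszer and Freud \cite{CF:1958}.
For algebraic polynomials the boundary interferes: the $\HH^1_\alpha$ operator norm of $S^\alpha_N$ grows like $N^{1/2}$.
See \cite{CQ:1982} for the Legendre and Chebyshev cases and \cite{Figueroa:2017} for the ball.

The work closest to ours is \cite{Figueroa:2023}.
Besides \eqref{known}, it contains the case $s=1$ of our Lemma~\ref{lem:commutation} and the commutation relation that we iterate in \eqref{intertwining}.
An earlier conference abstract by the same author \cite{Figueroa:2019} announces Sturm--Liouville characterizations, and ensuing approximation bounds, for modified inner products of $\HH^s_\alpha$ of high order.
We know of no full account of it for $s\geq2$.
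Lemma~\ref{lem:commutation} and the rates in \eqref{intro-orthogonal} may overlap with what was announced there.

For $\alpha=0$, Li and Xu \cite[Th.~1.1]{LiXu:2014} obtain the rate $N^{k-m}$ for $0\leq k\leq s\leq m$, with unspecified constants and with an operator that depends on $s$.
They also treat $\LL^p$ norms, $1<p<\infty$, which we do not.
We borrow from them and from \cite{PinarXu:2009} the use of ball polynomials whose parameter lies below the classical range.
On an interval, Xu \cite[Th.~1.2]{Xu:2018} bounds the errors of the derivatives of order $k\leq s$ in terms of the best approximation error of the derivative of order $s$, for Jacobi weights with one vanishing exponent.
A first-order inner product on the ball with a point mass is studied in \cite{MPPR:2023}.

Dai and Xu \cite{DaiXu:2011} show that smoothly filtered expansions are simultaneously near-best for the angular derivatives, with which they commute.
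Those operators double the degree and are not projectors.
Karkulik, Melenk and Rieder \cite[Sec.~1]{KMR:2023} point out that a usual argument for identifying interpolation norms on discrete spaces would require, in the spectral setting, projectors bounded in both $\LL^2$ and $\HH^1$ uniformly in the degree (cf.\ Remark~\ref{rem:interpolation}).
We are not aware of an earlier projector satisfying \eqref{intro-main}, even for $d=1$ and $\alpha=0$.

The reflection formula behind $Q^\alpha_N$ is the one Seeley \cite{Seeley:1964} devised to extend smooth functions from a half-space.
Here it acts on the radial index of the orthogonal polynomials rather than on a spatial variable.

\subsection{Additional conventions and outline}
Functions are complex-valued, $\Nat:=\{1,2,\dotsc\}$ and $\Nat_0:=\Nat\cup\{0\}$.
The parameters $d\in\Nat$ and $\alpha>-1$ are arbitrary and fixed.
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $d$, $\alpha$ and the orders of differentiation involved, and $A\asymp B$ if $A\lesssim B\lesssim A$.
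A tensor is said to belong to, or to be orthogonal to, a space of scalar functions if all its entries do or are.
The symbol $\perp$ refers to $\LL^2_\alpha$.
The backward difference of a sequence is $\delta g_j:=g_j-g_{j-1}$.

Section~\ref{sec:OP} recalls the orthogonal structure of $\LL^2_\alpha$.
Section~\ref{sec:SOP} describes the projectors $S^{\alpha,s}_N$ and proves the inverse inequalities that we need.
Section~\ref{sec:approximation} contains the proofs of \eqref{intro-orthogonal} and \eqref{intro-main}, in that order.
Section~\ref{sec:miscellanea} treats the obstruction for orthogonal projectors and the standard inner products.

\section{Lebesgue orthogonal polynomials}\label{sec:OP}

We will use that polynomials are dense in every $\HH^s_\alpha$ \cite[Prop.~4.1]{Figueroa:2023}.
We will also use that \eqref{IP} is equivalent to the standard inner product $\sum_{k=0}^s\langle\nabla^ku,\nabla^kv\rangle_\alpha$ \cite[Prop.~3.1]{Figueroa:2023}.
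The norm induced by \eqref{IP} is denoted by $\norm{\cdot}_{\alpha,s}$.

Let $\cV^\alpha_n$ be the $\LL^2_\alpha$-orthogonal complement of $\poly^d_{n-1}$ in $\poly^d_n$, and let $\proj^\alpha_n$ be the orthogonal projector onto it.
For $\mu\in\Real$, set
\begin{equation}\label{L}
\cL^{(\mu)}:=-\Delta+(x\cdot\nabla)^2+(d+2\mu)\,x\cdot\nabla,
\qquad
\lambda^{(\mu)}_n:=n(n+d+2\mu),
\end{equation}
and abbreviate $\lambda_n:=\lambda^{(\alpha)}_n$.
The following facts can be found in \cite[Sec.~2]{Figueroa:2023}, where the operator and its form are written in terms of angular derivatives.
The operator $\cL^{(\alpha)}$ is $\LL^2_\alpha$-symmetric on $\CC^2(\overline{B^d})$ and acts on $\cV^\alpha_n$ as multiplication by $\lambda_n$.
In weak form,
\begin{equation}\label{weak}
(\forall\,v\in\HH^1_\alpha)\ (\forall\,p\in\cV^\alpha_n)\quad
\langle\nabla v,\nabla p\rangle_\alpha-\langle x\cdot\nabla v,x\cdot\nabla p\rangle_\alpha=\lambda_n\langle v,p\rangle_\alpha.
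\end{equation}
Moreover \cite[Th.~2.4]{Figueroa:2023},
\begin{equation}\label{Jackson-0}
(\forall\,v\in\HH^1_\alpha)\ (\forall\,N\in\Nat_0)\quad
E_N(v)\leq\lambda_{N+1}^{-1/2}\inf_{p\in\poly^d_N}\norm{\nabla(v-p)}_\alpha.
\end{equation}
Since $d+2\alpha>-1$, the sequence $(\lambda_n)_{n\geq0}$ is strictly increasing and $\lambda_{n+1}>n^2$.
In particular, a polynomial $p$ with $\cL^{(\alpha)}p=\lambda_np$ belongs to $\cV^\alpha_n$.

Let $\mathcal{H}^d_\nu$ be the space of homogeneous harmonic polynomials of degree $\nu$.
Choose an $\LL^2(\mathbb{S}^{d-1})$-orthonormal basis of each $\mathcal{H}^d_\nu$ and call their union $\cY$.
The \emph{sector} of $Y\in\cY$ is
\begin{equation*}
X_Y:=\{f(\norm{x}^2)\,Y(x)\mid f\text{ a univariate polynomial}\}.
\end{equation*}
Whenever $Y$ is understood, we let $\nu$ be its degree and put
\begin{equation*}
\beta:=\nu+d/2-1,\qquad n_j:=\nu+2j.
\end{equation*}
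Implicit constants never depend on $Y$ or $\nu$.
With $P^{(\alpha,\beta)}_j$ the Jacobi polynomial, we define
\begin{equation}\label{q}
q_j(x)=q_{Y,j}(x):=\frac{\Gamma(j+\alpha+\beta+1)}{\Gamma(j+\beta+1)}\,P^{(\alpha,\beta)}_j(2\norm{x}^2-1)\,Y(x),\qquad j\in\Nat_0,
\end{equation}
except that $q_0:=Y$ if $\nu=0$.
We also set $q_{-1}:=0$.
The $q_{Y,j}$ with $n_j=n$ form an orthogonal basis of $\cV^\alpha_n$ \cite[Prop.~5.2.1]{DunklXu:2014}.
For $n_j\geq1$, polar coordinates and the norm of the Jacobi polynomials \cite[Eq.~(4.3.3)]{Szego} give
\begin{equation*}
\norm{q_j}_\alpha^2=\frac{\Gamma(j+\alpha+1)\,\Gamma(j+\alpha+\beta+1)}{2\,(2j+\alpha+\beta+1)\,j!\,\Gamma(j+\beta+1)}.
\end{equation*}
As $j+\beta+1\asymp n_j+1$, it follows that
\begin{equation}\label{q-norm}
(\forall\,j\in\Nat_0)\quad\norm{q_j}_\alpha^2\asymp(j+1)^\alpha(n_j+1)^{\alpha-1}.
\end{equation}
We also record the elementary identity
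\begin{equation}\label{Laplacian}
\Delta\bigl(\norm{x}^{2i}Y\bigr)=4i(i+\beta)\norm{x}^{2i-2}Y,
\end{equation}
whose coefficient is positive for $i\geq1$.

\begin{proposition}\label{pro:sectors}
Let $k\in\Nat_0$.
Distinct sectors are orthogonal with respect to $(u,v)\mapsto\langle\nabla^ku,\nabla^kv\rangle_\alpha$, and every $S^{\alpha,k}_N$ maps each sector into itself.
\begin{proof}
For fixed univariate polynomials $f$ and $g$, the sesquilinear form
\begin{equation*}
(Y,Y')\mapsto\bigl\langle\nabla^k(f(\norm{x}^2)Y),\nabla^k(g(\norm{x}^2)Y')\bigr\rangle_\alpha
\end{equation*}
on $\mathcal{H}^d_\nu\times\mathcal{H}^d_{\nu'}$ is invariant under $\mathrm{O}(d)$.
The nonzero spaces $\mathcal{H}^d_\nu$ are irreducible and pairwise inequivalent representations of that group.
By Schur's lemma, the form vanishes if $\nu\neq\nu'$ and is a multiple of the $\LL^2(\mathbb{S}^{d-1})$ inner product if $\nu=\nu'$.
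This proves the first claim.
Since $S^\alpha_{k-1}$ is diagonal in the basis $(q_{Y,j})$, distinct sectors are also $(\alpha,k)$-orthogonal.
The second claim follows because $\poly^d_N$ is the sum of its intersections with the sectors.
\end{proof}
\end{proposition}

\section{Sobolev orthogonal polynomials}\label{sec:SOP}

From $\partial_i(x\cdot\nabla)=(x\cdot\nabla+1)\partial_i$ and \eqref{L} we obtain, with $c_s:=s(d+2\alpha-s)$,
\begin{equation}\label{intertwining}
\nabla^s\bigl(\cL^{(\alpha-s)}-c_s\bigr)=\cL^{(\alpha)}\nabla^s
\qquad\text{and}\qquad
\lambda^{(\alpha-s)}_n-c_s=\lambda_{n-s}.
\end{equation}
For $s=1$ the first identity is in \cite[Prop.~3.12]{Figueroa:2023}.
It shows that $\cL^{(\alpha)}$ preserves the class of $s$-fold gradients, and this suffices to identify $S^{\alpha,s}_N$.

\begin{lemma}\label{lem:commutation}
Let $s,N\in\Nat_0$ with $N\geq s-1$ and let $u\in\HH^s_\alpha$.
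Then,
\begin{equation*}
\nabla^sS^{\alpha,s}_Nu=S^\alpha_{N-s}\nabla^su
\qquad\text{and}\qquad
S^\alpha_{s-1}S^{\alpha,s}_Nu=S^\alpha_{s-1}u.
\end{equation*}
\begin{proof}
By density we may assume that $u\in\poly^d_M$ for some $M\geq N$.
Take a univariate polynomial $\varphi$ with $\varphi(\lambda_n)=1$ for $0\leq n\leq N-s$ and $\varphi(\lambda_n)=0$ for $N-s<n\leq M$.
By \eqref{intertwining}, the polynomial $v:=\varphi(\cL^{(\alpha-s)}-c_s)u$ satisfies
\begin{equation*}
\nabla^sv=\varphi(\cL^{(\alpha)})\nabla^su=S^\alpha_{N-s}\nabla^su.
\end{equation*}
Hence $v\in\poly^d_N$.
Adding to $v$ a member of $\poly^d_{s-1}$, we can also arrange that $S^\alpha_{s-1}v=S^\alpha_{s-1}u$.
Then $u-v$ is $(\alpha,s)$-orthogonal to $\poly^d_N$, so $v=S^{\alpha,s}_Nu$.
\end{proof}
\end{lemma}

\begin{corollary}\label{cor:Jackson}
Let $0\leq k\leq m$, $N\geq\max(m-1,0)$ and $u\in\HH^m_\alpha$.
Then,
\begin{equation*}
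E_{N-k}(\nabla^ku)\leq\Biggl(\prod_{i=k}^{m-1}\lambda_{N+1-i}^{-1/2}\Biggr)E_{N-m}(\nabla^mu).
\end{equation*}
\begin{proof}
By \eqref{Jackson-0} and Lemma~\ref{lem:commutation} with $s=1$, we have $E_M(v)\leq\lambda_{M+1}^{-1/2}E_{M-1}(\nabla v)$ for $M\geq0$.
Apply this to the entries of $\nabla^iu$ with $M=N-i$, for $k\leq i<m$.
\end{proof}
\end{corollary}

The lower derivatives of a projection error retain almost all the orthogonality of the highest one.

\begin{lemma}\label{lem:moments}
Let $s\in\Nat$, $N\geq3s-1$, and let $e\in\HH^s_\alpha$ satisfy $S^{\alpha,s}_Ne=0$.
Then, $\nabla^ke\perp\poly^d_{N-2s+k}$ for $0\leq k\leq s$.
\begin{proof}
First, for $v\in\HH^1_\alpha$,
\begin{equation}\label{descent}
v\perp1\quad\text{and}\quad\nabla v\perp\poly^d_M\quad\Longrightarrow\quad v\perp\poly^d_{M-1}.
\end{equation}
Indeed, let $p\in\cV^\alpha_n$ with $1\leq n\leq M-1$.
The field $\nabla p-(x\cdot\nabla p)\,x$ has degree at most $M$, so \eqref{weak} gives $\lambda_n\langle v,p\rangle_\alpha=0$.

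Consider the linear map that sends $\pi\in\poly^d_{s-1}$ to the numbers $\langle\partial^\gamma\pi,1\rangle_\alpha$, $\abs{\gamma}<s$.
It is injective, as one sees by taking $\abs{\gamma}=\deg\pi$, and hence bijective.
So there is $\pi\in\poly^d_{s-1}$ with $\nabla^k(e-\pi)\perp1$ for all $k<s$.
By Lemma~\ref{lem:commutation}, $\nabla^s(e-\pi)=\nabla^se\perp\poly^d_{N-s}$.
Repeated use of \eqref{descent} yields $\nabla^k(e-\pi)\perp\poly^d_{N-2s+k}$ for $k=s,s-1,\dotsc,0$.
As $N-2s\geq s-1$, we get $e-\pi\perp\poly^d_{s-1}$.
Lemma~\ref{lem:commutation} also gives $e\perp\poly^d_{s-1}$, whence $\pi=0$.
\end{proof}
\end{lemma}

We now exhibit, in each sector, polynomials whose $r$-fold gradients are Lebesgue orthogonal polynomials.
For $r,j\in\Nat_0$ with $j+\nu\geq r+1$, let
\begin{equation}\label{qr}
q^{[r]}_j(x):=\sum_{i=0}^j\frac{(-1)^{j-i}\,\Gamma(i+j+\alpha-r+\beta+1)}{(j-i)!\,i!\,\Gamma(i+\beta+1)}\,\norm{x}^{2i}\,Y(x),
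\end{equation}
and let $q^{[r]}_{-1}:=0$.
All the arguments of $\Gamma$ are positive, so $q^{[r]}_j$ has degree exactly $n_j$.
By the hypergeometric expansion of the Jacobi polynomials, \eqref{qr} is \eqref{q} with $\alpha-r$ in place of $\alpha$.
In particular, $q^{[0]}_j=q_j$.

\begin{proposition}\label{pro:qr}
Let $r,j\in\Nat_0$ and $\sigma_r(n):=n+d/2+\alpha-r-1$.
If $j+\nu\geq r+1$, then
\begin{equation}\label{qr-eigen}
\cL^{(\alpha-r)}q^{[r]}_j=\lambda^{(\alpha-r)}_{n_j}q^{[r]}_j
\qquad\text{and}\qquad
\nabla^rq^{[r]}_j\in\cV^\alpha_{n_j-r}.
\end{equation}
If $j+\nu\geq r+2$, then
\begin{equation}\label{qr-difference}
q^{[r]}_j-q^{[r]}_{j-1}=\sigma_r(n_j)\,q^{[r+1]}_j.
\end{equation}
\begin{proof}
Let $\mu:=\alpha-r$ and let $b_i$ be the coefficient of $\norm{x}^{2i}Y$ in \eqref{qr}.
For $0\leq i<j$,
\begin{equation*}
4(i+1)(i+1+\beta)\,b_{i+1}=-4(j-i)(i+j+\mu+\beta+1)\,b_i=\bigl(\lambda^{(\mu)}_{n_i}-\lambda^{(\mu)}_{n_j}\bigr)b_i.
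\end{equation*}
By \eqref{L} and \eqref{Laplacian}, this is the first part of \eqref{qr-eigen}.
Then \eqref{intertwining} gives $\cL^{(\alpha)}\nabla^rq^{[r]}_j=\lambda_{n_j-r}\nabla^rq^{[r]}_j$, which implies the second part.
Finally, the coefficient of $\norm{x}^{2i}Y$ in $q^{[r]}_j-q^{[r]}_{j-1}$ is that in $q^{[r+1]}_j$ multiplied by $(i+j+\mu+\beta)+(j-i)=\sigma_r(n_j)$.
\end{proof}
\end{proposition}

The second part of the next lemma is a Markov inequality.
It improves on the usual factor $n^{2r}$ when the radial degree is much smaller than the total degree.
This gain is what will make our estimates uniform over the sectors.

\begin{lemma}\label{lem:inverse}
Let $r\in\Nat_0$, $n\in\Nat$ and $v\in\poly^d_n$.
\begin{enumerate}
\item\label{it:top} If $n\geq r$, then $\norm{\proj^\alpha_{n-r}\nabla^rv}_\alpha\asymp n^r\norm{\proj^\alpha_nv}_\alpha$.
\item\label{it:Markov} If $J\in\Nat_0$ and $\Delta^{J+1}v=0$, then $\norm{\nabla^rv}_\alpha\lesssim\bigl((J+1)\,n\bigr)^r\norm{v}_\alpha$.
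\end{enumerate}
\begin{proof}
We first show that, in every sector and for every $j\in\Nat_0$,
\begin{equation}\label{first-order}
\nabla\delta q_j\in\cV^\alpha_{n_j-1}
\qquad\text{and}\qquad
\norm{\nabla\delta q_j}_\alpha\lesssim n_j\norm{q_j}_\alpha.
\end{equation}
In the finitely many cases with $j+\nu\leq1$, the field $\nabla\delta q_j$ is zero, constant or a multiple of $x$, according as $n_j$ is $0$, $1$ or $2$, and \eqref{first-order} is clear.
Otherwise $\delta q_j$ is a multiple of $q^{[1]}_j$, and \eqref{qr-eigen} gives the inclusion.
Together with $2\,x\cdot\nabla=\cL^{(\alpha)}-\cL^{(\alpha-1)}$, it also gives
\begin{equation*}
x\cdot\nabla\delta q_j=n_j\,q_j+(n_j+d+2\alpha-2)\,q_{j-1}.
\end{equation*}
By \eqref{weak},
\begin{equation*}
\norm{\nabla\delta q_j}_\alpha^2=\lambda_{n_j}\norm{q_j}_\alpha^2+\lambda_{n_j-2}\norm{q_{j-1}}_\alpha^2+\norm{x\cdot\nabla\delta q_j}_\alpha^2.
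\end{equation*}
As $\norm{q_{j-1}}_\alpha\lesssim\norm{q_j}_\alpha$ by \eqref{q-norm}, the bound in \eqref{first-order} follows.

To prove (\ref{it:top}), write $\proj^\alpha_nv=\sum b_Yq_{Y,j}$, where the sum runs over the pairs $(Y,j)$ with $n_j=n$.
Then $\proj^\alpha_{n-1}\nabla v=\sum b_Y\nabla\delta q_{Y,j}$.
Both sums are orthogonal by Proposition~\ref{pro:sectors}, so \eqref{first-order} gives the upper bound for $r=1$.
Iteration gives it for every $r$.
The lower bound is Corollary~\ref{cor:Jackson} with $(k,m,N)$ replaced by $(0,r,n-1)$.

Derivatives of $v$ inherit the hypotheses of (\ref{it:Markov}), so it suffices to prove that part for $r=1$.
By \eqref{Laplacian}, the condition $\Delta^{J+1}v=0$ says that the component of $v$ in each sector lies in the span of $q_0,\dotsc,q_J$.
By Proposition~\ref{pro:sectors} we may thus assume that $v=\sum_jb_jq_j$, with $j\leq J$ and $n_j\leq n$ in the sum.
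From \eqref{first-order}, \eqref{q-norm} and $\alpha>-1$,
\begin{multline*}
\norm{\nabla q_j}_\alpha^2=\sum_{i=0}^j\norm{\nabla\delta q_i}_\alpha^2
\lesssim\sum_{i=0}^j(i+1)^\alpha(n_i+1)^{\alpha+1}\\
\lesssim(j+1)^{\alpha+1}(n_j+1)^{\alpha+1}
\lesssim(J+1)\,n^2\norm{q_j}_\alpha^2.
\end{multline*}
Therefore $\norm{\nabla v}_\alpha^2\leq(J+1)\sum_j\abs{b_j}^2\norm{\nabla q_j}_\alpha^2\lesssim(J+1)^2n^2\norm{v}_\alpha^2$.
\end{proof}
\end{lemma}

By \eqref{qr-difference}, $q^{[r]}_j$ is an $r$-th difference of the $q_j$ with variable coefficients.
We close this section by comparing it with plain differences.

\begin{proposition}\label{pro:conversion}
For every $r\in\Nat_0$ there is an integer $j_r=j_r(d,\alpha)\geq r+1$ such that, in every sector and for all $j\geq j_r$,
\begin{equation}\label{qr-norm}
\norm{\nabla^rq^{[r]}_j}_\alpha\asymp\norm{q_j}_\alpha
\end{equation}
and, for certain scalars $F_{r,t}(n_j)$ and $G_{r,t}(n_j)$,
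\begin{align}
\label{to-Sobolev}
\delta^rq_j&=\sum_{t=0}^rF_{r,t}(n_j)\,q^{[t]}_j,&\abs{F_{r,t}(n_j)}&\lesssim n_j^{2t-r},\\
\label{to-differences}
q^{[r]}_j&=\sum_{t=0}^rG_{r,t}(n_j)\,\delta^tq_j,&\abs{G_{r,t}(n_j)}&\lesssim n_j^{t-2r}.
\end{align}
\begin{proof}
Let $j\geq r+1$.
Then $\sigma_t(n_j)\asymp n_j$ for $0\leq t<r$, and \eqref{qr-difference} gives
\begin{equation*}
\proj^\alpha_{n_j}q^{[r]}_j=q_j\prod_{t=0}^{r-1}\sigma_t(n_j)^{-1}.
\end{equation*}
So \eqref{qr-norm} follows from \eqref{qr-eigen} and Lemma~\ref{lem:inverse}(\ref{it:top}).

Set $F_{0,0}=G_{0,0}=1$, and $F_{r,t}=G_{r,t}=0$ unless $0\leq t\leq r$.
By \eqref{qr-difference} and the rule $\delta(a_jb_j)=(\delta a_j)b_j+a_{j-1}\delta b_j$, the identities in \eqref{to-Sobolev} and \eqref{to-differences} hold for $j\geq r+1$, by induction on $r$, if we define
\begin{align*}
F_{r+1,t}(n)&:=F_{r,t}(n)-F_{r,t}(n-2)+\sigma_{t-1}(n)\,F_{r,t-1}(n-2),\\
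G_{r+1,t}(n)&:=\bigl[G_{r,t}(n)-G_{r,t}(n-2)+G_{r,t-1}(n-2)\bigr]/\sigma_r(n).
\end{align*}
These are rational functions of $n$ that do not depend on the sector.
Taking a difference lowers the degree of a rational function (that of its numerator minus that of its denominator) by at least one.
By induction, $\deg F_{r,t}\leq2t-r$ and $\deg G_{r,t}\leq t-2r$.
As $n_j\geq2j$, the bounds hold once $j_r$ is large enough.
\end{proof}
\end{proposition}

\section{Approximation results}\label{sec:approximation}

We start with the orthogonal projectors, whose analysis is also an ingredient of the main theorem.

\begin{thm}\label{thm:orthogonal}
Let $0\leq k\leq s\leq m$ be integers and let $N\geq\max(3s,m,1)-1$.
Then, for all $u\in\HH^m_\alpha$,
\begin{equation}\label{orthogonal}
\norm{\nabla^k(u-S^{\alpha,s}_Nu)}_\alpha\leq\Biggl(\prod_{i=k}^{m-1}\lambda_{N+1-s-\abs{i-s}}^{-1/2}\Biggr)E_{N-m}(\nabla^mu).
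\end{equation}
In particular, \eqref{intro-orthogonal} holds for $N>\max(3s,m)$.
\begin{proof}
Let $e:=u-S^{\alpha,s}_Nu$.
For $k\leq i<s$, Lemma~\ref{lem:moments} and \eqref{Jackson-0} give
\begin{equation*}
\norm{\nabla^ie}_\alpha=E_{N-2s+i}(\nabla^ie)\leq\lambda_{N+1-2s+i}^{-1/2}\norm{\nabla^{i+1}e}_\alpha.
\end{equation*}
This accounts for the factors with $i<s$.
By Lemma~\ref{lem:commutation}, $\norm{\nabla^se}_\alpha=E_{N-s}(\nabla^su)$, and Corollary~\ref{cor:Jackson} supplies the remaining factors.
The last assertion follows from $\lambda_{n+1}>n^2$ and $s+\abs{i-s}\leq\max(2s,m)$.
\end{proof}
\end{thm}

For $(k,s,m)=(0,1,1)$ the factor in \eqref{orthogonal} is $\lambda_{N-1}^{-1/2}$, whereas that of \cite[Th.~4.6]{Figueroa:2023} is $\lambda_{N+1}^{-1/2}+\lambda_{N-1}^{-1/2}$.
Testing with wave packets at the origin shows that no further asymptotic gain is possible.

\begin{proposition}\label{pro:sharp}
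Let $0\leq k\leq s\leq m$ be integers.
With the suprema taken over those $u\in\HH^m_\alpha$ with $\norm{\nabla^mu}_\alpha=1$,
\begin{equation*}
\lim_{N\to\infty}N^{m-k}\sup_uE_{N-k}(\nabla^ku)
=\lim_{N\to\infty}N^{m-k}\sup_u\norm{\nabla^k(u-S^{\alpha,s}_Nu)}_\alpha=1.
\end{equation*}
\begin{proof}
The first supremum is at most the second.
By Theorem~\ref{thm:orthogonal}, it remains to show that the lower limit of the first expression is at least $1$.
Corollary~\ref{cor:Jackson} gives $E_N(u)\leq(1+o(1))N^{-k}E_{N-k}(\nabla^ku)$ uniformly in $u$, so we may take $k=0$.

Fix $\epsilon\in(0,1)$ and a smooth $\psi$ supported in $\{\norm{x}\leq\epsilon\}$ with $\norm{\psi}_\alpha=1$.
Let $\tau:=(\lambda_N/(1-\epsilon))^{1/2}$ and $v(x):=\psi(x)\exp(\mathrm{i}\tau x_1)$.
Then $\norm{v}_\alpha=1$.
As $N\to\infty$, we have $\norm{\nabla^mv}_\alpha=(1+o(1))\tau^m$ and, by \eqref{L},
\begin{equation*}
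\norm{\tau^2v-\cL^{(\alpha)}v}_\alpha=\tau^2\norm{x_1^2v}_\alpha+O(\tau)\leq\epsilon^2\tau^2+O(\tau).
\end{equation*}
Now, $\proj^\alpha_n(\tau^2v-\cL^{(\alpha)}v)=(\tau^2-\lambda_n)\proj^\alpha_nv$, and $\tau^2-\lambda_n\geq\epsilon\tau^2$ for $n\leq N$.
Hence $\norm{S^\alpha_Nv}_\alpha\leq\epsilon+o(1)$ and
\begin{equation*}
\liminf_{N\to\infty}\frac{N^mE_N(v)}{\norm{\nabla^mv}_\alpha}\geq(1-\epsilon^2)^{1/2}(1-\epsilon)^{m/2}.
\end{equation*}
Let $\epsilon\to0$.
\end{proof}
\end{proposition}

We turn to the construction of $Q^\alpha_N$.
By \eqref{first-order}, the difference $q_{J+1}-q_J$ has a small gradient, but a truncation that keeps $q_J$ and drops $q_{J+1}$ destroys the cancellation.
We will map the $q_j$ beyond the cut to combinations of those before it, in such a way that differences of every order remain under control.

By \cite{Seeley:1964}, there is a real sequence $(\omega_a)_{a\in\Nat_0}$ such that
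\begin{equation}\label{Seeley}
(\forall\,r\in\Nat_0)\quad
\sum_{a=0}^\infty\abs{\omega_a}\,2^{ar}<\infty
\quad\text{and}\quad
\sum_{a=0}^\infty\omega_a\,(-2^a)^r=1.
\end{equation}
We fix it once and for all.
We also fix a smooth $\chi\colon\Real\to[0,1]$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$.

Given $N\in\Nat_0$, we define $Q^\alpha_N$ on the orthogonal basis $(q_{Y,j})$ of $\LL^2_\alpha$.
On sectors with $\nu>N$ it is zero.
On a sector with $\nu\leq N$ we let $J:=\lfloor(N-\nu)/2\rfloor$, so that $n_j\leq N$ exactly when $j\leq J$, and set
\begin{equation}\label{Q}
\begin{aligned}
Q^\alpha_Nq_j&:=q_j,&&0\leq j\leq J,\\
Q^\alpha_Nq_{J+i}&:=\sum_{a\geq0}\omega_a\,\chi\Bigl(\frac{2^ai}{J+1}\Bigr)\,q_{J-2^ai},&&i\geq1.
\end{aligned}
\end{equation}
The cutoff vanishes unless $2^ai\leq J/2$, and only those terms are understood to be present.
In particular, $Q^\alpha_Nq_j=0$ for $j>3J/2$.
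So $Q^\alpha_N$ annihilates all but finitely many basis functions, and it extends to a continuous linear projector from $\LL^2_\alpha$ onto $\poly^d_N$.

We need the following discrete version of Seeley's extension theorem.

\begin{lemma}\label{lem:Seeley}
Let $f$ be a finitely supported function on $\Int_-:=\{0,-1,-2,\dotsc\}$.
Extend it to $\Int$ by $f(i):=\sum_a\omega_af(-2^ai)$ for $i\geq1$.
Then,
\begin{equation*}
(\forall\,r\in\Nat_0)\quad
\norm{\delta^rf}_{\ell^2(\Int)}\leq\Bigl(1+\sum_{a\geq0}\abs{\omega_a}\,2^{ar}\Bigr)\norm{\delta^rf}_{\ell^2(\Int_-)}.
\end{equation*}
\begin{proof}
For $r=0$ this is the triangle inequality.
Let $r\geq1$ and let $\pi$ be the polynomial of degree less than $r$ that agrees with $f$ at $1-r,\dotsc,0$.
Let $h:=f-\pi$ on $\Int_-$ and $h:=0$ elsewhere.
Then $h(i)=0$ for $i\geq1-r$, so $\delta^rh$ equals $\delta^rf$ on $\Int_-$ and vanishes elsewhere.
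By \eqref{Seeley}, $\sum_a\omega_a\pi(-2^ai)=\pi(i)$.
Hence, with $h_a(i):=h(-2^ai)$,
\begin{equation*}
f=\pi+h+\sum_{a\geq0}\omega_ah_a\quad\text{on all of }\Int.
\end{equation*}
By telescoping,
\begin{equation*}
\delta^rh_a(i)=(-1)^r\sum_{t_1,\dotsc,t_r=1}^{2^a}(\delta^rh)(-2^ai+t_1+\dotsb+t_r),
\end{equation*}
so $\norm{\delta^rh_a}_{\ell^2(\Int)}\leq2^{ar}\norm{\delta^rh}_{\ell^2(\Int)}$.
As $\delta^r\pi=0$, the result follows.
\end{proof}
\end{lemma}

\begin{thm}\label{thm:main}
Let $d\in\Nat$ and $\alpha>-1$, and let $Q^\alpha_N$ be the projector onto $\poly^d_N$ defined by \eqref{Q}.
For every $k\in\Nat_0$ there exists $C=C(d,\alpha,k)>0$ such that
\begin{equation*}
(\forall\,N\in\Nat_0)\ (\forall\,u\in\HH^k_\alpha)\quad
\norm{\nabla^k(u-Q^\alpha_Nu)}_\alpha\leq C\,E_{N-k}(\nabla^ku).
\end{equation*}
\begin{proof}
\emph{Step 1: Reduction to one sector.}
If $N<k$, then $\nabla^kQ^\alpha_Nu=0$ and the bound holds with $C=1$.
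Let $N\geq k$.
By density we may assume that $u$ is a polynomial.
Put $e:=u-S^{\alpha,k}_Nu$.
Then $u-Q^\alpha_Nu=e-Q^\alpha_Ne$, and $\norm{\nabla^ke}_\alpha=E_{N-k}(\nabla^ku)$ by Lemma~\ref{lem:commutation}.
So it is enough to prove that
\begin{equation}\label{goal}
\norm{\nabla^kQ^\alpha_Ne}_\alpha\lesssim\norm{\nabla^ke}_\alpha
\quad\text{for every polynomial $e$ with }S^{\alpha,k}_Ne=0.
\end{equation}
Both $Q^\alpha_N$ and $S^{\alpha,k}_N$ preserve the sectors.
By Proposition~\ref{pro:sectors} we may therefore assume that $e$ lies in one sector $X_Y$, and that $\nu\leq N$.
Let $J$ be as in \eqref{Q} and let $w:=\norm{q_J}_\alpha$.
As $n_J\in\{N-1,N\}$, \eqref{q-norm} shows that
\begin{equation}\label{window}
n_j+1\asymp N+1\quad\text{and}\quad\norm{q_j}_\alpha\asymp w\qquad\text{for }J/2\leq j\leq2J.
\end{equation}

\emph{Step 2: The case $k=0$.}
For fixed $a$, the map $q_{J+i}\mapsto\chi(2^ai/(J+1))\,q_{J-2^ai}$ sends distinct basis functions to mutually orthogonal functions.
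By \eqref{window}, its $\LL^2_\alpha$ operator norm is $\lesssim1$, uniformly in $a$.
As $\sum_a\abs{\omega_a}<\infty$, we get
\begin{equation}\label{L2-stability}
(\forall\,v\in X_Y)\quad\norm{Q^\alpha_Nv}_\alpha\lesssim\norm{v}_\alpha.
\end{equation}
This settles the case $k=0$.
From now on $k\geq1$.
With the $j_r$ of Proposition~\ref{pro:conversion}, let $J_*:=\max(4k,2j_0,\dotsc,2j_k)$.

\emph{Step 3: The case $J<J_*$.}
We have $\norm{e}_\alpha\lesssim N^{-k}\norm{\nabla^ke}_\alpha$.
For $N\geq3k-1$ this follows from Theorem~\ref{thm:orthogonal}.
For the finitely many other $N\geq k$ it follows from $\norm{e}_\alpha\lesssim\norm{e}_{\alpha,k}$, because $S^\alpha_{k-1}e=0$.
Since $\Delta^{J+1}Q^\alpha_Ne=0$, Lemma~\ref{lem:inverse}(\ref{it:Markov}) and \eqref{L2-stability} give
\begin{equation*}
\norm{\nabla^kQ^\alpha_Ne}_\alpha\lesssim(J_*N)^k\norm{e}_\alpha\lesssim\norm{\nabla^ke}_\alpha.
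\end{equation*}

\emph{Step 4: Dual formulation for $J\geq J_*$.}
Write $e=p+\sum_{j>J}b_jq^{[k]}_j$, with $p\in X_Y\cap\poly^d_N$ and a finite sum.
By Lemma~\ref{lem:commutation} and \eqref{qr-eigen}, $\nabla^ke$ and the $\nabla^kq^{[k]}_j$ with $j>J$ are orthogonal to $\poly^d_{N-k}$.
Hence $\nabla^kp=0$.
By \eqref{qr-eigen}, \eqref{qr-norm} and \eqref{window},
\begin{equation}\label{coefficients}
\norm{\nabla^ke}_\alpha^2=\sum_{j>J}\abs{b_j}^2\norm{\nabla^kq^{[k]}_j}_\alpha^2\gtrsim w^2\sum_{J<j\leq2J}\abs{b_j}^2.
\end{equation}
Let $T$ be any tensor field of order $k$ with $\norm{T}_\alpha=1$, and define the linear functional
\begin{equation*}
\phi(v):=\langle\nabla^kQ^\alpha_Nv,T\rangle_\alpha.
\end{equation*}
Then $\phi(p)=0$.
Also, $\phi(q^{[k]}_j)=0$ for $j>2J$, because $q^{[k]}_j$ is a combination of $q_{j-k},\dotsc,q_j$ and $j-k>3J/2$.
By \eqref{coefficients} and the Cauchy--Schwarz inequality, \eqref{goal} will follow once we show that, uniformly in $T$,
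\begin{equation}\label{dual-goal}
\Biggl(\sum_{J<j\leq2J}\abs{\phi(q^{[k]}_j)}^2\Biggr)^{1/2}\lesssim w.
\end{equation}

\emph{Step 5: Estimates before the cut.}
Let $0\leq t\leq k$ and let $v:=\sum_{J/2\leq j\leq J}\xi_jq^{[t]}_j$ with $\sum\abs{\xi_j}^2=1$.
Then $Q^\alpha_Nv=v$, and the entries of $\nabla^tv$ belong to $\poly^d_N$ and are annihilated by $\Delta^{J+1}$.
Using Lemma~\ref{lem:inverse}(\ref{it:Markov}) and then \eqref{qr-eigen}, \eqref{qr-norm} and \eqref{window},
\begin{equation*}
\abs{\phi(v)}\leq\norm{\nabla^kv}_\alpha\lesssim(JN)^{k-t}\norm{\nabla^tv}_\alpha\lesssim(JN)^{k-t}w.
\end{equation*}
Taking the supremum over $(\xi_j)$, we obtain
\begin{equation*}
\Biggl(\sum_{J/2\leq j\leq J}\abs{\phi(q^{[t]}_j)}^2\Biggr)^{1/2}\lesssim(JN)^{k-t}w.
\end{equation*}
Let $g_j:=\phi(q_j)$ for $j\geq0$ and $g_j:=0$ for $j<0$.
By \eqref{to-Sobolev} and $J\leq N$, for $0\leq r\leq k$,
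\begin{equation}\label{before}
\Biggl(\sum_{J/2\leq j\leq J}\abs{\delta^rg_j}^2\Biggr)^{1/2}
\lesssim w\sum_{t=0}^rN^{2t-r}(JN)^{k-t}
\lesssim w\,N^kJ^{k-r}.
\end{equation}

\emph{Step 6: Estimates beyond the cut.}
For $i\in\Int_-$, let $\eta(i):=\chi(-i/(J+1))$ and $f(i):=\eta(i)\,g_{J+i}$.
The discrete Leibniz rule reads
\begin{equation*}
\delta^rf(i)=\sum_{t=0}^r\binom{r}{t}(\delta^{r-t}\eta)(i-t)\,\delta^tg_{J+i}.
\end{equation*}
The factor $(\delta^{r-t}\eta)(i-t)$ has modulus $\lesssim J^{t-r}$ and vanishes for $i<-J/2$.
Hence \eqref{before} gives $\norm{\delta^rf}_{\ell^2(\Int_-)}\lesssim wN^kJ^{k-r}$ for $0\leq r\leq k$.

Extend $f$ to $\Int$ as in Lemma~\ref{lem:Seeley}.
By \eqref{Q}, $f(i)=g_{J+i}$ for all $i\geq1$.
The same equality holds for $-k\leq i\leq0$, where $\eta(i)=1$ because $J\geq4k$.
Thus $\delta^rg_{J+i}=\delta^rf(i)$ for $i\geq1$ and $r\leq k$, and Lemma~\ref{lem:Seeley} yields
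\begin{equation*}
\Biggl(\sum_{j>J}\abs{\delta^rg_j}^2\Biggr)^{1/2}\lesssim w\,N^kJ^{k-r},\qquad0\leq r\leq k.
\end{equation*}
Finally, by \eqref{to-differences} and \eqref{window},
\begin{equation*}
\Biggl(\sum_{J<j\leq2J}\abs{\phi(q^{[k]}_j)}^2\Biggr)^{1/2}
\lesssim w\sum_{r=0}^kN^{r-2k}N^kJ^{k-r}
=w\sum_{r=0}^k(J/N)^{k-r}\lesssim w.
\end{equation*}
This is \eqref{dual-goal}.
\end{proof}
\end{thm}

\begin{corollary}\label{cor:rates}
Let $0\leq k\leq m$ be integers.
The projectors $Q^\alpha_N$ are bounded on $\HH^m_\alpha$ uniformly in $N$.
Moreover, for all $u\in\HH^m_\alpha$ and $N\geq\max(m-1,1)$,
\begin{equation*}
\norm{\nabla^k(u-Q^\alpha_Nu)}_\alpha\lesssim N^{k-m}E_{N-m}(\nabla^mu)\leq N^{k-m}\norm{\nabla^mu}_\alpha.
\end{equation*}
\begin{proof}
Combine Theorem~\ref{thm:main} with $E_{N-k}(\nabla^ku)\leq\norm{\nabla^ku}_\alpha$ for the first claim, and with Corollary~\ref{cor:Jackson} for the second.
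\end{proof}
\end{corollary}

\begin{remark}\label{rem:interpolation}
Let $a,b\in\Nat_0$.
Any splitting $p=u+v$ of $p\in\poly^d_N$ with $u\in\HH^a_\alpha$ and $v\in\HH^b_\alpha$ yields the splitting $p=Q^\alpha_Nu+Q^\alpha_Nv$ within $\poly^d_N$, at the cost of a constant factor in each norm.
So the $K$-functional of $\poly^d_N$ equipped with these two norms is equivalent, uniformly in $N$, to the restriction of the $K$-functional of the couple $(\HH^a_\alpha,\HH^b_\alpha)$.
The same then holds for all the real interpolation norms.
\end{remark}

\section{Miscellaneous results and conclusion}\label{sec:miscellanea}

\subsection{An obstruction for orthogonal projectors}

For $N\in\Nat_0$, let $R_N$ be a linear projector from the space of all polynomials onto $\poly^d_N$.
We call the family \emph{nested} if $R_NR_{N+1}=R_N$ for all $N$.
The orthogonal projectors of any fixed inner product are nested.

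\begin{thm}\label{thm:obstruction}
Let $0\leq a<b$ be integers and let $(R_N)$ be nested.
Suppose that $b\geq a+2$, or that the $R_N$ are the orthogonal projectors of an inner product equivalent to that of $\HH^a_\alpha$ or to that of $\HH^b_\alpha$.
Then, the $R_N$ cannot be uniformly bounded in both $\norm{\cdot}_{\alpha,a}$ and $\norm{\cdot}_{\alpha,b}$.
\begin{proof}
Suppose that they are.
In this proof constants may also depend on the family and on the inner product.
Let $N\geq1$ and $p\in\poly^d_N$.
With $R_{-1}:=0$, put $p_n:=(R_n-R_{n-1})p$.
Then $p=\sum_{n=0}^Np_n$ and $\norm{p_n}_{\alpha,a}\lesssim\norm{p}_{\alpha,a}$.
By nestedness, $p_n=(I-R_{n-1})(p_n-q)$ for all $q\in\poly^d_{n-1}$.
Hence, for $t\in\{a,b\}$,
\begin{equation*}
\norm{p_n}_{\alpha,t}\asymp\inf_{q\in\poly^d_{n-1}}\norm{p_n-q}_{\alpha,t}\asymp(n+1)^t\norm{\proj^\alpha_np_n}_\alpha.
\end{equation*}
For $n\geq b$, the second comparison follows from Lemma~\ref{lem:commutation} and Lemma~\ref{lem:inverse}(\ref{it:top}).
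For $n<b$, it is the equivalence of norms on $\poly^d_n/\poly^d_{n-1}$.
It follows that $\norm{p_n}_{\alpha,b}\lesssim N^{b-a}\norm{p_n}_{\alpha,a}$, and the triangle inequality gives
\begin{equation}\label{false-Markov}
(\forall\,p\in\poly^d_N)\quad\norm{p}_{\alpha,b}\lesssim N^{b-a+\theta}\norm{p}_{\alpha,a}
\end{equation}
with $\theta=1$.
If the $p_n$ are orthogonal in an inner product equivalent to that of $\HH^t_\alpha$, then $\norm{p}_{\alpha,t}^2\asymp\sum_n\norm{p_n}_{\alpha,t}^2$.
This gives \eqref{false-Markov} with $\theta=1/2$, directly if $t=b$ and through the Cauchy--Schwarz inequality if $t=a$.
Under each of our hypotheses, therefore, \eqref{false-Markov} holds with some $\theta<b-a$.

We contradict this with powers of the Fej\'er kernel.
Let $K_M$ be the polynomial of degree $M-1$ with $K_M(\sin^2\vartheta)=\sin^2(M\vartheta)/(M\sin\vartheta)^2$.
It satisfies $0\leq K_M(y)\leq\min(1,M^{-2}y^{-1})$ on $(0,1]$.
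Fix an integer $L>(\alpha+1)/2$ and let $p(x):=K_M(1-\norm{x}^2)^L$, which belongs to $\poly^d_{2LM}$.
Integration gives $\norm{p}_\alpha\lesssim M^{-\alpha-1}$.
By Lemma~\ref{lem:inverse}(\ref{it:Markov}) with $J=n=2LM$, we get $\norm{p}_{\alpha,a}\lesssim M^{2a-\alpha-1}$.

Now write $\norm{x}=1-z/M^2$, so that $p(x)=\Phi_M(z)$ for a polynomial $\Phi_M$.
As $M\to\infty$, $\Phi_M$ converges locally uniformly on $\mathbb{C}$ to $\Phi(z):=(\sin^2(\sqrt{2z})/(2z))^L$.
This is an entire function that is not a polynomial, so $\Phi^{(b)}$ does not vanish identically on $[0,1]$.
The Euclidean norm of $\nabla^bp$ dominates the $b$-th radial derivative of $p$.
Hence, for large $M$,
\begin{equation*}
\norm{\nabla^bp}_\alpha^2\gtrsim M^{4b-2\alpha-2}\int_0^1\abs{\Phi_M^{(b)}(z)}^2z^\alpha\,\mathrm{d}z\gtrsim M^{4b-2\alpha-2}.
\end{equation*}
Thus $\norm{p}_{\alpha,b}\gtrsim M^{2(b-a)}\norm{p}_{\alpha,a}$, which is incompatible with \eqref{false-Markov}.
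\end{proof}
\end{thm}

In particular, no nested family satisfies \eqref{intro-main} for $k=0,1,2$.
Also, $\HH^s_\alpha$ is the only space of the scale in whose norm the $S^{\alpha,s}_N$ are uniformly bounded.

\subsection{The standard Sobolev inner products}

Let $s\in\Nat$ and let $\widetilde S^{\alpha,s}_N$ be the orthogonal projector onto $\poly^d_N$ for the inner product $\sum_{k=0}^s\langle\nabla^ku,\nabla^kv\rangle_\alpha$.
Its orthogonal polynomials are intricate already for $s=1$ \cite{PPX:2013}.
Nevertheless, this projector is so close to $S^{\alpha,s}_N$ that it obeys \eqref{orthogonal} up to a factor $1+O(N^{-2})$.
The proof uses the familiar decay of inverses of band matrices (cf.\ \cite{DMS:1984}).

\begin{proposition}\label{pro:standard}
Let $s\in\Nat$, $0\leq k\leq s$, $N\geq6s$ and $u\in\HH^s_\alpha$.
Then,
\begin{equation*}
\norm{\nabla^k(\widetilde S^{\alpha,s}_Nu-S^{\alpha,s}_Nu)}_\alpha\lesssim N^{k-s-2}E_{N-s}(\nabla^su).
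\end{equation*}
\begin{proof}
Let $A$ be the bounded, self-adjoint and coercive operator on $\HH^s_\alpha$ defined by $\langle Av,v'\rangle_{\alpha,s}=\sum_{i=0}^s\langle\nabla^iv,\nabla^iv'\rangle_\alpha$.
Let $\cK_M:=\ker S^{\alpha,s}_M$.
For $M\geq3s-1$, Lemma~\ref{lem:moments} and Theorem~\ref{thm:orthogonal} show that every $v\in\cK_M$ satisfies
\begin{equation}\label{band}
Av\in\cK_{M-2s}
\qquad\text{and}\qquad
\norm{\nabla^iv}_\alpha\lesssim M^{i-s}\norm{v}_{\alpha,s},\quad0\leq i\leq s.
\end{equation}
Let $e:=u-S^{\alpha,s}_Nu\in\cK_N$, so that $\norm{e}_{\alpha,s}=E_{N-s}(\nabla^su)$.
The function to be estimated is $z:=\widetilde S^{\alpha,s}_Ne$.
It solves $A_Nz=y$, where $A_N:=S^{\alpha,s}_NA|_{\poly^d_N}$ and $y:=S^{\alpha,s}_NAe\in\cK_{N-2s}$.
Since $\nabla^se\perp\poly^d_{N-s}$, \eqref{band} gives
\begin{equation*}
\norm{y}_{\alpha,s}^2=\langle Ae,y\rangle_{\alpha,s}=\sum_{i=0}^{s-1}\langle\nabla^ie,\nabla^iy\rangle_\alpha\lesssim N^{-2}\norm{e}_{\alpha,s}\norm{y}_{\alpha,s}.
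\end{equation*}
There are $\kappa>0$ and $\rho\in(0,1)$, independent of $N$, such that $I-\kappa A_N$ has norm at most $\rho$.
So $z=\kappa\sum_{l\geq0}y_l$, where $y_l:=(I-\kappa A_N)^ly$ and $\norm{y_l}_{\alpha,s}\leq\rho^l\norm{y}_{\alpha,s}$.
As long as $2s(l+1)\leq N/2$, \eqref{band} gives $y_l\in\cK_{N-2s(l+1)}$ and hence $\norm{\nabla^ky_l}_\alpha\lesssim N^{k-s}\norm{y_l}_{\alpha,s}$.
For the other $l$ we use $\norm{\nabla^ky_l}_\alpha\lesssim\norm{y_l}_{\alpha,s}$.
Summing,
\begin{equation*}
\norm{\nabla^kz}_\alpha\lesssim\bigl(N^{k-s}+\rho^{N/(4s)}\bigr)\norm{y}_{\alpha,s}\lesssim N^{k-s-2}\norm{e}_{\alpha,s}.\qedhere
\end{equation*}
\end{proof}
\end{proposition}

\subsection{Conclusion}

The first-order bounds \eqref{known} extend to Sobolev orthogonal projectors of every order, with optimal leading constant $1$.
No orthogonal expansion is near-best in the whole Sobolev scale, but the reflected expansion \eqref{Q} is.
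Our arguments are confined to $\LL^2$-based norms on the ball, and we have not tracked the dependence of the constant of Theorem~\ref{thm:main} on $d$, $\alpha$ and $k$.
It would be interesting to know whether such a projector also exists on the simplex, where the reduction to sectors by rotational symmetry is not available.

\begin{thebibliography}{99}

\bibitem{CQ:1982}
C.~Canuto and A.~Quarteroni, \emph{Approximation results for orthogonal polynomials in Sobolev spaces}, Math. Comp. \textbf{38} (1982), 67--86.

\bibitem{CF:1958}
J.~Czipszer and G.~Freud, \emph{Sur l'approximation d'une fonction p\'eriodique et de ses d\'eriv\'ees successives par un polyn\^ome trigonom\'etrique et par ses d\'eriv\'ees successives}, Acta Math. \textbf{99} (1958), 33--51.

\bibitem{DaiXu:2011}
F.~Dai and Y.~Xu, \emph{Polynomial approximation in Sobolev spaces on the unit sphere and the unit ball}, J. Approx. Theory \textbf{163} (2011), 1400--1418; arXiv:1011.2819.

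\bibitem{DMS:1984}
S.~Demko, W.~F. Moss and P.~W. Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984), 491--499.

\bibitem{DunklXu:2014}
C.~F. Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Figueroa:2017}
L.~E. Figueroa, \emph{Orthogonal polynomial projection error measured in Sobolev norms in the unit ball}, J. Approx. Theory \textbf{220} (2017), 31--43; arXiv:1607.00930.

\bibitem{Figueroa:2019}
L.~E. Figueroa, \emph{High-order Sobolev orthogonal polynomials, approximation theory and spectral methods in the ball}, conference abstract, WONAPDE 2019, Concepci\'on.

\bibitem{Figueroa:2023}
L.~E. Figueroa, \emph{Weighted Sobolev orthogonal polynomials and approximation in the ball}, arXiv:2308.05469, 2023.

\bibitem{KMR:2023}
M.~Karkulik, J.~M. Melenk and A.~Rieder, \emph{On interpolation spaces of piecewise polynomials on mixed meshes}, arXiv:2306.16907, 2023.

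\bibitem{LiXu:2014}
H.~Li and Y.~Xu, \emph{Spectral approximation on the unit ball}, SIAM J. Numer. Anal. \textbf{52} (2014), 2647--2675; arXiv:1310.2283.

\bibitem{MPPR:2023}
M.~E. Marriaga, T.~E. P\'erez, M.~A. Pi\~nar and M.~J. Recarte, \emph{Approximation via gradients on the ball. The Zernike case}, J. Comput. Appl. Math. \textbf{430} (2023), 115258.

\bibitem{PPX:2013}
T.~E. P\'erez, M.~A. Pi\~nar and Y.~Xu, \emph{Weighted Sobolev orthogonal polynomials on the unit ball}, J. Approx. Theory \textbf{171} (2013), 84--104; arXiv:1211.2489.

\bibitem{PinarXu:2009}
M.~A. Pi\~nar and Y.~Xu, \emph{Orthogonal polynomials and partial differential equations on the unit ball}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2979--2987.

\bibitem{Seeley:1964}
R.~T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Szego}
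G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Xu:2018}
Y.~Xu, \emph{Approximation by polynomials in Sobolev spaces with Jacobi weight}, J. Fourier Anal. Appl. \textbf{24} (2018), 1438--1459; arXiv:1608.04114.

\end{thebibliography}

\end{document}
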